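# The Scope of Positional Injectivity for Innocent Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forgetting the order of moves turns an innocent strategy into a set of positions, which is its denotation in the relational model. Tsukada and Ong showed that nothing is lost when the ground type denotes an infinite set. For a singleton, Blondeau-Patissier and Clairambault showed that nothing is lost on total finite strategies, and gave a counter-example among infinite partial ones.

We determine, for every arena and every ground set, whether positions determine all innocent strategies. If no Player move enables two moves, a singleton suffices. Otherwise no finite set does, and this persists for total strategies as soon as the arena has two Player moves. We also show that $k$ ground elements determine the first $2k$ levels of a Böhm tree, and in general no more. Finally, for every finite ground set, equality of positions is undecidable already for finite-state strategies.

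## 1 Introduction

Game semantics and relational semantics give two accounts of a higher-order program. The first records its dialogues with an environment. In the model of Hyland and Ong [6], pure programs are *innocent strategies*, a form of possibly infinite Böhm trees. The second only records which resources a computation uses, and how many times. One passes from the first to the second by forgetting time, so that a play becomes a *position* [3, 8]. *Positional injectivity* is the property that this loses no information about the strategy.

In Melliès' asynchronous games [8], where copies of a move carry indices, innocent strategies are determined by their positions. In Hyland–Ong games the answer depends on the set $X$ interpreting the ground type, whose elements act as colours on moves. Tsukada and Ong [9] obtain injectivity for $X$ countably infinite, by giving each Opponent move and its answer a colour of their own. Blondeau-Patissier and Clairambault [2] asked what happens with a single colour. They proved injectivity for total finite strategies, and found two infinite partial strategies on $(o\to o\to o)\to o$ with the same positions.

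Programs with recursion generally denote infinite strategies, and for those, these results leave a wide gap. At which types does injectivity hold? Where it fails, does a larger finite ground set, such as the booleans, restore it? And can one tell which strategies are identified?

We answer these three questions. Call an arena *small* if no Player move enables two moves, and *large* otherwise. On simple types this is the division into small and large types of Statman's hierarchy [1, 10].

* On a small arena, one colour determines every innocent strategy, finite or not.
* On a large arena, no finite number of colours does. So the infinite ground set of [9] is necessary. In general, $k$ colours determine exactly the first $2k$ levels.
* For each finite $k$, it is undecidable whether two regular first-order trees have the same positions in $k$ colours.

The last result does not follow from the undecidability of Böhm tree equality under higher-order recursion, recently proved by Xiao and Sun [11]. Our strategies are given by finite automata, so their equality is decidable.

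For the positive result, we borrow from de Carvalho [4] and from [2] the idea of duplicating moves with multiplicities that can be read back from a sum. The proof in [2] proceeds by induction from the ends of the maximal P-views, which an infinite strategy need not have. We instead construct finite positions that force any competing strategy to follow one branch to a prescribed depth. The negative results move parts of a tree between nodes of equal colour, as in proofs of Parikh's theorem [5].

Section 2 fixes the setting and states the results. Section 3 recasts inclusion of positions as a rewiring problem on finite trees. Section 4 treats small arenas, Section 5 treats large ones, and Section 6 concludes. One estimate is proved in the appendix.

## 2 Innocent Strategies and Coloured Positions

### 2.1 Arenas and Strategies

**Definition 1.** An **arena** is a rooted tree of *moves*, possibly infinite. The root belongs to Opponent, and ownership alternates between Opponent and Player along branches. An arena is **small** if every Player move has at most one child, and **large** otherwise.

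These are the well-opened arenas of [2]. A general arena is a product of such trees, and its strategies and positions split componentwise.

The arena of a simple type $A_1\to\dots\to A_r\to o$ has the arenas of the $A_i$, with polarities reversed, as immediate subtrees. It is small when every variable takes at most one argument. For instance, $(((o\to o)\to o)\to o)\to o$ is small and $(o\to o\to o)\to o$ is large.

We present innocent strategies by their P-views, as usual [6].

**Definition 2.** A **view** of **depth** $n\ge1$ is a sequence of moves $o_1p_1\dots o_np_n$ with pointers, such that:

* $o_1$ is the root;
* $o_{i+1}$ is a child of $p_i$ and points to it;
* $p_i$ points to some $o_j$ with $j\le i$, of which it is a child.

An **innocent strategy** is a set of views, closed under non-empty prefixes of even length, in which each $o_1p_1\dots o_n$ has at most one answer $p_n$, pointer included. It is **total** if it answers the root and every extension of one of its views by an Opponent move.

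All strategies below are innocent. The *plays* of $\sigma$ are the visible alternating plays of even length, with one initial move, all of whose non-empty even prefixes have their P-view in $\sigma$.

### 2.2 Positions

**Definition 3.** Let $X$ be a non-empty set of **colours**. Take a play of $\sigma$ and colour its moves so that each Player move has the colour of the move just before it. The pointers form a finite tree labelled by moves and colours, whose isomorphism class is a **position** of $\sigma$. We write $\mathrm{Pos}_X(\sigma)$ for the set of these positions, and $\mathrm{Pos}_k(\sigma)$ when $X=\{1,\dots,k\}$.

The positions of [2] are those of $\mathrm{Pos}_1$. If $Y\subseteq X$, then $\mathrm{Pos}_Y(\sigma)$ consists of the elements of $\mathrm{Pos}_X(\sigma)$ coloured in $Y$. So strategies with the same positions over $X$ have the same positions over $Y$.

### 2.3 Links with the Relational Model

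The relational model sets $[\![o]\!]=X$ and $[\![A\to B]\!]=\mathcal M_f([\![A]\!])\times[\![B]\!]$, where $\mathcal M_f$ denotes finite multisets. The elements of $[\![A]\!]$ can be read as coloured trees of moves, and the denotation of a finite $\eta$-long Böhm tree is then its set of positions [3, 9]. By continuity the same holds for terms of the simply typed $\lambda Y$-calculus. We use this standard correspondence only to translate our results, in Corollary 6.

### 2.4 Main Results

**Theorem 4.** *Let $A$ be an arena and $X$ a non-empty set. Then $\mathrm{Pos}_X$ is injective on the innocent strategies of $A$ if and only if $A$ is small or $X$ is infinite.*

*Moreover, if $A$ is large and has at least two Player moves, and $X$ is finite, then there are $2^{\aleph_0}$ total strategies on $A$ with the same positions over $X$.*

An arena with fewer than two Player moves has at most one total strategy. So the theorem also classifies the arenas on which total strategies are determined by their positions.

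**Theorem 5.** *Let $k\ge1$. Strategies with the same positions in $k$ colours have the same views of depth at most $2k$. On $(o^{2k}\to o)\to o$ they may differ at depth $2k+1$.*

Here $o^N\to o$ is the type of a function of $N$ ground arguments. Our counter-examples can be chosen $\lambda Y$-definable, which gives the following.

**Corollary 6.** *Let $\mathcal T_k$ be the equational theory of the $\lambda Y$-calculus in the relational model with $k$ ground elements. Then $\mathcal T_1\supsetneq\mathcal T_2\supsetneq\cdots$, and the intersection is equality of $\eta$-long Böhm trees. Each $\mathcal T_k$ coincides with that equality at exactly the small types.*

A non-empty strategy on $(o^N\to o)\to o$ is the same thing as a non-empty prefix-closed language over $\{1,\dots,N\}$, listing the sequences of arguments that it answers. We call it **regular** if this language is.

**Theorem 7.** *For every $k\ge1$ there is $N$ such that the following problem is $\Pi^0_1$-complete: given finite automata for regular strategies $\sigma,\tau$ on $(o^N\to o)\to o$, decide whether $\mathrm{Pos}_k(\sigma)=\mathrm{Pos}_k(\tau)$.*

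## 3 Causal Presentation

### 3.1 Expansions and Rewirings

The order in which Opponent visits branches does not affect the position. We therefore replace plays by trees. They are a coloured form of the $+$-covered expansions of [2].

**Definition 8.** An **expansion** of $\sigma$ is a finite rooted tree whose nodes carry a colour and a view of $\sigma$. The view of the root has depth $1$, and the view of any other node extends that of its parent by two moves.

A node $v$ with view $o_1p_1\dots o_np_n$ has depth $n$ and stands for the move $p_n$. We represent $o_n$ by a separate object, a **slot**, with the same colour as $v$. There are three relations between nodes and slots:

* *plugging:* $v$ is plugged in this slot;
* *ownership:* this slot is owned by the parent of $v$, if there is one;
* *attachment:* if $p_n$ points to $o_j$, then $v$ is attached to the slot in which its ancestor of depth $j$ is plugged.

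Ancestors of $v$ include $v$. The **configuration** of an expansion consists of its nodes and slots, with their moves, colours, ownership and attachment. It omits plugging. A **rewiring** is an expansion, possibly of another strategy, with the same configuration. Configuration and plugging together determine all the views.

**Lemma 9.** *The positions of $\sigma$ are the isomorphism classes of configurations of its expansions.*

*Proof.* Given a coloured play, take its Player moves as nodes, each plugged in the Opponent move just before it. The parent of a node is the Player move to which its slot points. By the definition of P-views, the branch leading to a node is the P-view at that move, so we obtain an expansion.

Conversely, list the nodes of an expansion with parents before children, writing each slot just before the node plugged in it. Take ownership and attachment as pointers. The P-views of this play are the views of the nodes, so it is a play of $\sigma$. ∎

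We write $\sigma\sqsubseteq_k\tau$ for $\mathrm{Pos}_k(\sigma)\subseteq\mathrm{Pos}_k(\tau)$. By Lemma 9, it means that every expansion of $\sigma$ in $k$ colours can be rewired into an expansion of $\tau$.

### 3.2 Views of Bounded Depth

**Proposition 10.** *If $\sigma\sqsubseteq_k\tau$, then every view of $\sigma$ of depth at most $2k$ belongs to $\tau$.*

*Proof.* Regard the view as a chain $v_1,\dots,v_n$, and give $v_i$ the colour $\lceil i/2\rceil$. Each node owns at most one slot, so any rewiring is a chain. The colour of that slot is at least the colour of its owner, so colours do not decrease along the chain. Finally, $v_{2m}$ cannot be followed by a node of colour $m$, so it comes after $v_{2m-1}$. Hence the only rewiring is the original chain. ∎

This proves the first claim of Theorem 5. It also recovers injectivity for infinite $X$.

## 4 Positional Injectivity on Small Arenas

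In this section there is one colour. A **thread** is a strategy whose views are totally ordered by prefix. Every strategy on a small arena is a thread, so the positive part of Theorem 4 follows from the next result.

**Theorem 11.** *On any arena, if $\sigma$ is a thread and $\mathrm{Pos}_1(\sigma)=\mathrm{Pos}_1(\tau)$, then $\sigma=\tau$.*

### 4.1 Threads and Gaps

Write a thread as a finite or infinite sequence $o_1p_1o_2p_2\cdots$. We say that $i$ **calls** $j$, where $0\le j<i$, if $p_i$ points to $o_{j+1}$. Every finite tree no deeper than the thread is an expansion of it in exactly one way, with the following attachments.

> (†) If $i$ calls $j\ge1$, a node of depth $i$ is attached to the slot through which its branch leaves its ancestor of depth $j$. If $i$ calls $0$, it is attached to the root slot.

A chain reveals the pointers only up to a permutation of the indices. To constrain this permutation, we measure the distances between successive calls to the same index.

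**Definition 12.** Fix $n$ at most the depth of the thread. For $1\le i\le n$, let $i_1<\dots<i_c$ be the callers of $i$ that are at most $n$, and put $i_0=i$. The **gaps** of $i$ are the integer intervals $(i_{j-1},i_j]$ for $1\le j\le c$. A gap $G$ has length $|G|$, and it **meets** $h$ if it contains a caller of $h$.

There are fewer than $n$ gaps in all, since their right ends are distinct and at least $2$.

**Lemma 13 (Key lemma).** *Let $\sigma\sqsubseteq_1\tau$ be threads, with $\sigma$ of depth at least $n$. Then $\tau$ has depth at least $n$, and there is a permutation $\varphi$ of $\{0,\dots,n\}$, fixing $0$ and $n$, which is:*

* call-preserving: *if $i$ calls $j$ in $\sigma$, then $\varphi(i)$ calls $\varphi(j)$ in $\tau$;*
* gap-preserving: *for each gap $G$ of $i$ in $\sigma$, there is a gap $G'$ of $\varphi(i)$ in $\tau$ with $|G'|=|G|$ and such that, whenever $G$ meets $h$ with $1\le h<i$, we have $\varphi(h)<\varphi(i)$ and $G'$ meets $\varphi(h)$.*

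Different gaps $G$ may yield the same $G'$. The next two subsections prove the lemma, with $\sigma,\tau,n$ fixed.

### 4.2 Test Expansions

Choose an integer $N_G\ge2$ for each gap $G$ of $\sigma$. We build an expansion $E$ of $\sigma$.

Start with a chain $v_1,\dots,v_n$, the **spine**. Let $s_i$ be the slot in which $v_{i+1}$ is plugged, so that $s_0$ is the root slot. For each $i$, treat its gaps $G_1,\dots,G_c$ in increasing order. Each gap has a node called its **hub**, and the hub of $G_1$ is $v_i$.

* Give the hub of $G_j$ a further $N_{G_j}$ slots, the **test slots** of $G_j$.
* In each of them, plug a complete binary tree with $|G_j|$ levels.
* If $j<c$, choose one of the leaves just created as the hub of $G_{j+1}$.

The test slots owned by spine nodes are called **side slots**. The leaves of the binary trees, including those that become hubs, are **tips**. Their other nodes are **fillers**.

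The following facts follow from the construction and (†). They concern only the configuration, so they hold in any rewiring.

* **(a)** A node is attached to a side slot iff it is a tip. The tips created for the gaps of $i$ are attached to side slots of $v_i$.
* **(b)** A filler owns two slots, neither of them a test slot. Besides side slots, $v_i$ owns just $s_i$ if $i<n$, and $v_n$ owns no slot at all. A tip owns only test slots, and none unless it is a hub.
* **(c)** There are $\sum_G N_G2^{|G|-1}$ tips and $\sum_G N_G(2^{|G|-1}-1)$ fillers.

Although $\tau$ may be infinite, rewirings of $E$ explore only a bounded part of it.

**Lemma 14.** *There is $D\ge n$, depending only on $n$ and $\tau$, such that for any choice of the $N_G\ge 2$, every rewiring of $E$ into an expansion of $\tau$ has depth at most $D$.*

The proof is in Appendix A. Fix an integer $K>2n^22^D$, and take the $N_G$ to be distinct powers of $K$ with positive exponents. We will use the following consequence, obtained by considering the lowest non-zero term.

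> (‡) If $\alpha+\sum_G\alpha_GN_G=0$, for integers $\alpha,\alpha_G$ of absolute value less than $K$, then all these integers are zero.

### 4.3 Rewiring a Test Expansion

Let $E'$ be a rewiring of $E$ into an expansion of $\tau$. In this subsection, depths and branches refer to $E'$ unless stated otherwise.

**Lemma 15.** *In $E'$, the first $|G|$ levels under each test slot of $G$ form a complete binary tree, with fillers as inner nodes and tips as leaves. These trees contain all fillers and tips. The spine nodes form a chain from the root, linked by the slots $s_i$ and ending in $v_n$.*

*Proof.* Call a test slot *clean* if the subtree plugged in it contains no spine node and no hub. At most $2n$ test slots of a gap are not clean, so each gap has a clean one.

Fix a gap $G$, whose hub has depth $e$, and a test slot $t$ of $G$. Consider the side slots on the branch from the root to $t$, including $t$, and let $J$ be the set of depths of their owners. This set does not depend on the choice of $t$.

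Suppose a node is reached from $t$ without crossing a further side slot. By (a) and (†), it is a tip iff its depth calls an element of $J$ in $\tau$. The subtree in a clean slot contains no side slot, and its leaves are tips. So there is a least $d_G\ge1$ such that $e+d_G$ calls an element of $J$, and $d_G\le D$.

Define the *zone* of $t$ as the set of nodes of depths $e+1,\dots,e+d_G$ that are reached from $t$ without crossing a further side slot. Its tips are exactly its nodes of depth $e+d_G$. By (b), each of its other nodes has at most two children in the zone, and has two only if it is a filler. Hence the zone has at most $2^{d_G-1}$ tips, with equality iff all its other nodes are fillers. Equality holds when $t$ is clean.

For a node in the zone of $t$, the last test slot on its branch is $t$. So zones are disjoint. Moreover, every tip lies in a zone. Indeed, its branch contains a test slot by (a). After the last such slot, the branch crosses no side slot and, by (b), no other tip. So the tip is in the zone of that slot.

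Counting tips with (c) now gives
$$\sum_GN_G2^{|G|-1}=\sum_GN_G2^{d_G-1}-\delta,$$
where $\delta$ is the total shortfall of the zones that are not clean. We have $0\le\delta\le 2n^22^D$. By (‡), $d_G=|G|$ for all $G$, and $\delta=0$. So every zone is a complete binary tree of the required form, and by (c) the zones contain all the fillers.

A spine node is in no zone. It is therefore plugged neither in a test slot nor in a slot of a filler, and so it is plugged in some $s_i$. Each spine node owns one of these slots, except $v_n$, which owns none. This gives the chain. ∎

*Proof of Lemma 13.* Let $\varphi(i)$ be the depth of $v_i$ in $E'$, and $\varphi(0)=0$. By Lemma 15, this is a permutation fixing $n$, and $\tau$ has depth at least $n$. If $i$ calls $j$ in $\sigma$, then $v_i$ is attached to $s_j$, so $\varphi(i)$ calls $\varphi(j)$ in $\tau$. In particular, $i$ and $\varphi(i)$ have the same number $c$ of callers up to $n$.

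Let $G$ be a gap of $i$, and let $e$ be the depth of its hub in $E'$. By (a), the hub is $v_i$ or lies under a side slot of $v_i$. Under such a slot, the tips are exactly the nodes whose depth calls $\varphi(i)$, and at most $c-1$ of them are hubs. So $e$ is either $\varphi(i)$ or one of its first $c-1$ callers, and $e+|G|$ is the next caller. Thus $G'=(e,e+|G|]$ is a gap of $\varphi(i)$ in $\tau$.

Fix $1\le h<n$, and count the fillers attached to $s_h$. In $E$ their number is $\sum_G\beta_GN_G$. Here, for a gap $G=(m,m+|G|]$ of $i$, we have $\beta_G=0$ if $h\ge i$, and otherwise
$$\beta_G=\sum\{\,2^{d-1}\mid 1\le d\le|G|,\ m+d\text{ calls }h\text{ in }\sigma\,\}.$$
In $E'$ their number is $\sum_G\beta'_GN_G$, where $\beta'_G$ is defined in the same way from $G'$, $\varphi(i)$, $\varphi(h)$ and $\tau$. By (‡), $\beta_G=\beta'_G$. If $h<i$ and $G$ meets $h$, this number is not zero. Hence $\varphi(h)<\varphi(i)$ and $G'$ meets $\varphi(h)$. ∎

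### 4.4 Positional Injectivity

*Proof of Theorem 11.* First, $\tau$ is a thread. Otherwise two of its views first differ at an Opponent move, so one of its expansions has a node owning two slots with different moves. No expansion of $\sigma$ has such a node.

Suppose $\sigma\ne\tau$, and let $n$ be the least depth at which they differ. A chain can only be rewired into a chain of the same length. So both threads reach depth $n$, and their views of that depth have the same multiset of moves. These views therefore differ only in their last pointer.

By symmetry, assume that $n$ calls $b$ in $\sigma$ and $a$ in $\tau$, with $a<b$. Lemma 13 gives $\varphi$ from $\sigma$ to $\tau$, and $\psi$ from $\tau$ to $\sigma$. Both fix $n$, so
$$\varphi(b)=a,\qquad\psi(a)=b.$$
In particular $a\ge1$.

Call a gap *old* if it does not contain $n$. The old gaps, and the indices they meet, are the same in both threads. The only other gap of $\sigma$ is the last gap $L=(\ell,n]$ of $b$. The only other gap of $\tau$ is the last gap $M$ of $a$.

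Write $h\to i$ if $1\le h<i$ and some old gap of $i$ meets $h$. Since $\varphi$ and $\psi$ are gap-preserving,
$$h\to i,\ i\ne b\ \Longrightarrow\ \varphi(h)\to\varphi(i),\qquad\qquad h\to i,\ i\neq a\ \Longrightarrow\ \psi(h)\to\psi(i).$$

*Case 1: $a\to b$.* Take a longest $\to$-path starting at $a$. Its later vertices exceed $a$, so $\psi$ maps it to a path of the same length starting at $b$. Prefixing $a\to b$ gives a longer path from $a$, a contradiction.

*Case 2: $a\not\to b$.* Then $(b,\ell]$ contains no caller of $a$. Let $G=(m,m']$ be the gap of $a$ in $\tau$ that contains $b+1$. We have $m\le b\le\ell<m'$, so $G$ is longer than every old gap of $b$. As $\psi$ is gap-preserving, $|G|=|L|$.

Suppose $m'=n$. Then $m=b=\ell$. So $b$ has just one caller up to $n$ in $\sigma$, whereas both $b$ and $n$ call $a$ in $\tau$. This contradicts $\varphi(b)=a$. Hence $\ell<m'<n$. It follows that $L$ meets $a$, and that $|M|<|L|$.

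Now apply gap preservation for $\varphi$ to $L$. We obtain $\varphi(a)<a$, and a gap of $a$ in $\tau$ which has length $|L|$ and meets $\varphi(a)$. This gap is not $M$, so it is old, and $\varphi(a)\to a$.

Take a longest $\to$-path ending at $a$. Its vertices are less than $b$, so $\varphi$ maps it to a path of the same length ending at $\varphi(a)$. Appending $\varphi(a)\to a$ gives a longer path to $a$, a contradiction. ∎

## 5 Beyond Small Arenas

We first work on *first-order* arenas, in which all Player moves are children of the root. A strategy is then an ordinary tree, possibly infinite and partial. Its nodes are labelled by Player moves, and its edges by their children, which we call **directions**.

In an expansion, all nodes are attached to the root slot, so attachment does not constrain rewiring. In particular, disjoint subtrees can be rewired independently. Hence if $S\sqsubseteq_kS'$, replacing disjoint occurrences of $S$ by $S'$ moves a tree upwards for $\sqsubseteq_k$.

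### 5.1 Avoiding an Address

Let $x,y,z$ be distinct nodes of the same colour, in this order on a branch. The **exchange** at $x,y,z$ plugs $y$ where $x$ was, $x$ where $z$ was, and $z$ where $y$ was. This swaps the part between $x$ and $y$ with the part between $y$ and $z$. The result is a tree with the same configuration.

A **block** is a non-empty tree $h$ with $2k$ distinguished missing subtrees, its holes, numbered $1,\dots,2k$. Let $h^\omega$ be the tree obtained by filling all holes with copies of $h$, forever. These copies have addresses in $\{1,\dots,2k\}^*$. Let $h^\omega_-$ be $h^\omega$ with the copy at address $1\,2\cdots(2k)$ removed, together with everything under it.

**Lemma 16.** *For every block $h$, we have $\mathrm{Pos}_k(h^\omega)=\mathrm{Pos}_k(h^\omega_-)$.*

*Proof.* Only $h^\omega\sqsubseteq_kh^\omega_-$ needs proof. Cut an expansion of $h^\omega$ at the slots corresponding to holes. Treat each piece as a single node, with the colour of its top and with slots in directions $1,\dots,2k$. Any way of plugging these nodes into a tree, respecting colours, gives an expansion of $h^\omega$ with the same configuration.

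For such a tree, let $n_m$ be the number of nodes whose address begins with $1\,2\cdots m$. Choose the tree so that $(n_1,\dots,n_{2k})$ is lexicographically least. We claim that $n_{2k}=0$.

Otherwise there is a branch $z_0,\dots,z_{2k}$ with $z_m$ at address $1\,2\cdots m$. Three of these $2k+1$ nodes have the same colour, say $z_i,z_j,z_l$ with $i<j<l$. Perform the exchange. It only rearranges the subtree at $z_i$, so $n_1,\dots,n_i$ are unchanged.

Before the exchange, that subtree contributed all the descendants of $z_j$ to $n_{i+1}$, including $z_j$. Afterwards it contributes only the subtrees in the slots of $z_j$ of direction $i+1$. These have not been modified, because the branch left $z_j$ in direction $j+1$. So they consist of former strict descendants of $z_j$. Thus $n_{i+1}$ has decreased, a contradiction. ∎

On $(o^{2k}\to o)\to o$, take for $h$ a single node. The regular strategies $h^\omega$ and $h^\omega_-$ differ at depth $2k+1$. This completes the proof of Theorem 5.

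### 5.2 Counter-examples on Every Large Arena

*Proof of Theorem 4.* It remains to treat $A$ large and $X=\{1,\dots,k\}$. Let $f$ be a Player move with at least two children. Let $q$ be another Player move, if there is one. We first build first-order trees over $f$ and $q$, whose directions are their children in $A$.

Let $F$ be the total tree with $f$ at every node. Using two directions of $f$, form a comb of $2k-1$ nodes with $2k$ holes, and fill any other direction with $F$. This is a block $h$ with $h^\omega=F$. By Lemma 16, $F$ and $h^\omega_-$ are distinct trees with the same positions.

Now suppose that $q$ exists. Complete $h^\omega_-$ to a total tree $F'$ by putting $q$ in the vacant place, with $F$ in all its directions. Then $F\ne F'$, and
$$F\sqsubseteq_kh^\omega_-\subseteq F'.$$
Let $g$ be the block with root $f$ that has $h$ in one direction, $F'$ in a second, and $F$ in the others. Let $Z$ be any set of addresses beginning with $1\,2\cdots(2k)$. Define $T_Z$ from $g^\omega$ by replacing this occurrence of $F'$ by $F$ in the copies of $g$ with address in $Z$. Then
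$$g^\omega_-\subseteq T_Z\sqsubseteq_kg^\omega\sqsubseteq_kg^\omega_-.$$
So the $T_Z$ are $2^{\aleph_0}$ distinct total trees with the same positions.

We transfer these examples to $A$. Follow the branch of $A$ from the root to the parent of $f$. If $q$ exists, continue with the branch to the parent of $q$, omitting the root and letting the first move point to it. This gives a P-view $u$ of odd length in which both parents occur.

For a tree $T$, let $u\cdot T$ be the strategy that follows $u$ and then plays $T$, with $f$ and $q$ pointing to fixed occurrences of their parents in $u$. If Opponent departs from $u$, the strategy answers forever with a fixed child of the root. The map $T\mapsto u\cdot T$ is injective and preserves totality.

In an expansion of $u\cdot T$, the nodes whose views extend $u$ form disjoint expansions of $T$. Within each of these, the slot to which a node is attached depends only on whether it is $f$ or $q$. They can therefore be rewired separately. So $S\sqsubseteq_kT$ implies $u\cdot S\sqsubseteq_ku\cdot T$, and the theorem follows. ∎

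The trees $F$, $h^\omega_-$ and $T_Z$ for finite $Z$ have finitely many distinct subtrees. On the arena of a simple type, the resulting strategies are thus $\lambda Y$-definable, with recursion at ground type only. Corollary 6 follows.

### 5.3 Undecidability

We now take one Player move with a finite set $\Delta$ of directions, and identify strategies with prefix-closed languages over $\Delta$. Write $\mathrm{Pref}$ for prefix closure. We start with one colour.

Adapting a term of [2], a **brick** is a node that owns at least one slot, taken with the directions of its slots. To **assemble** a finite family of bricks in a language $P$ is to plug all of them into a single tree, so that every slot has its address in $P$. Slots may stay empty. They account for the nodes without slots, which are all alike and whose number does not depend on the assembly. So for non-empty $P$ and $Q$, we have $P\sqsubseteq_1Q$ iff every family that can be assembled in $P$ can be assembled in $Q$.

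A **pile** is an assembly in which each brick but the first is plugged in the previous one.

**Lemma 17.** *For some finite $\Delta$, the relation $P\sqsubseteq_1Q$ is $\Pi^0_1$-hard on non-empty prefix-closed regular languages over $\Delta$.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [7], there is an integer polynomial equation with one parameter whose solvability in positive integers is $\Sigma^0_1$-complete as a function of the parameter. Naming subterms and copying variables turns it into a system of equations of the forms
$$x=a,\qquad \sum_{x\in I}x=\sum_{x\in J}x,\qquad z=x\cdot y,$$
where $I,J$ are sets of variables and the $a$ are positive constants. Only one constant depends on the parameter.

We may assume that in each equation $z=x\cdot y$, the variables $x$ and $z$ are distinct and *private*, while $y$ is not private. This means that each of $x,z$ occurs in just one other equation, which equates it with a non-private variable. We call $z$ a *product variable*.

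We construct $P$ and $Q$ such that $P\sqsubseteq_1Q$ iff the system has no solution.

*The languages.* The directions are:

* $t_x$ for each variable $x$;
* $h_x$ for each variable $x$ that is not a product variable; these form a set $H$;
* $s_1,\dots,s_m$, one for each test in the table below, where $m\ge2$.

Put $w_z=h_xt_x$ for each equation $z=x\cdot y$, and $w_x=h_x$ for the other variables. Define
$$P=\mathrm{Pref}\big(s_1\cdots s_m\{w_xt_x\mid x\text{ a variable}\}\big).$$

For $T\subseteq\Delta$, put $D_T=T\cup(\Delta\setminus T)^*$. Each test is a language that detects one way of failing the system.

| Test | One for each | Language |
|---|---|---|
| $x<a$ | equation $x=a$; also each variable $x$, with $a=1$ | $\{t_x^i\mid 0\le i<a\}(\Delta\setminus\{t_x\})^*$ |
| $x>a$ | equation $x=a$ | $t_x^{a+1}\Delta^*$ |
| $\sum_I<\sum_J$ | linear equation, in both orientations | $H\cup\{w_x\mid x\in J\}\,D_{\{t_x\mid x\in I\}}$ |
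| long | equation $z=x\cdot y$ | $t_xD_{\{t_y\}}$ |
| short | equation $z=x\cdot y$ | $t_xH\cup\{t_xw_z,\ t_xw_y\}\,D_{\{t_z\}}$ |

List these languages as $R_1,\dots,R_m$, beginning with a test $x<1$, and define
$$Q=\mathrm{Pref}\big(HH\Delta^*\cup s_1R_1\cup\dots\cup s_mR_m\big).$$
The set $\Delta$ does not depend on the parameter.

A brick in an assembly in $P$ is of one of three kinds. A *selector* has all its slots in one direction $s_j$. An *$x$-token* has all its slots in direction $t_x$. A *store* has all its slots in directions from $H$.

*If there is no solution, then $P\sqsubseteq_1Q$.* Take an assembly in $P$. If it has no store, it already lies in $\mathrm{Pref}(s_1R_1)$. If it has at least two stores, pile all its bricks, starting with two stores.

Suppose it has exactly one store. Then it has selectors of every direction. Let $n_x$ be the number of $x$-tokens. There are at least $n_x$ slots at address $w_x$ from the store. The numbers $n_x$ are not a solution in positive integers, so one of the following cases applies. We put a selector for the corresponding test at the root, and assemble all other bricks in one of its slots.

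* If some $n_x$ is zero, or an equation $x=a$ fails, pile the bricks with the $x$-tokens first.
* If a linear equation fails, orient it so that $\sum_In_x<\sum_Jn_x$. Put the store on top. If $J=\{z\}$ for an equation $z=x\cdot y$, leave the $x$-tokens plugged in the store. There are now more slots at the addresses $w_x$, $x\in J$, than there are tokens of variables in $I$. Give each such token one of these slots, and put the pile of the remaining bricks in another.
* If an equation $z=x\cdot y$ fails, some $x$-token $b$ holds a number of $z$-tokens different from $n_y$. Put $b$ on top.
  * If it held more, use the long test. The $y$-tokens and the pile of the remaining bricks fit in distinct slots of $b$.
  * If it held fewer, use the short test. Plug the store in $b$, and leave the other $x$-tokens in the store with their $z$-tokens. The $z$-tokens of $b$ and the pile of the remaining bricks fit in distinct slots of direction $h_y$.

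*If there is a solution $(n_x)$, then $P\not\sqsubseteq_1Q$.* Consider the following family, which can be assembled in $P$:

* one selector of each direction, with one slot;
* one store, with $n_x$ slots in each direction $h_x$;
* $n_x$ tokens for each variable $x$, each with $n_y$ slots if $x$ is the private factor of an equation $z=x\cdot y$, and one slot otherwise.

Suppose it is assembled in $Q$. The store is not on top, since only another store could be plugged in it. So a selector $s_j$ is on top, and the other bricks are assembled in $\mathrm{Pref}(R_j)$. They include another selector $s$.

In a test $x<1$, no $x$-token can be placed. In a test $x<a$ coming from an equation, the $a$ tokens of $x$ have one slot each and must form an initial chain, which is too long. In a test $x>a$, the selector $s$ must lie under $a+1$ tokens of $x$, and there are only $a$.

In the remaining tests, $R_j$ has a part $WD_T$, and selector directions and directions in $T$ occur only in the factor $D_T$. So each token with direction in $T$ occupies a slot with address in $W$, and has no brick under it. The selector $s$ lies in or under a further slot with address in $W$. Hence such slots outnumber such tokens.

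But the number of these slots is at most $\sum_Jn_x=\sum_In_x$ in a linear test, and at most $n_y$ in a long test. In a short test, one $x$-token is used on top, so it is at most $(n_x-1)n_y+n_y=n_z$. In each case the bound equals the number of tokens, a contradiction. ∎

To pass to $k$ colours, we add a prefix that uses up $k-1$ of them. Let $r=2k-2$. Add new directions $1<\dots<r$, ordered below all the old ones, and put $w=1\,2\cdots r$. For a non-empty prefix-closed language $R$ over the old directions, define
$$R^{\uparrow}=\mathrm{Pref}(wR)\ \cup\ \{\,1\,2\cdots i\;d\;u\mid 0\le i<r,\ d>i+1,\ u\text{ any word}\,\}.$$

**Lemma 18.** *If $R$ and $S$ have the same words of length at most $1$, then $R\sqsubseteq_1S$ iff $R^\uparrow\sqsubseteq_kS^\uparrow$.*

*Proof.* *If.* Give an expansion of $R$ the colour $k$. Put it under a chain of $r$ nodes following $w$, coloured $1,1,2,2,\dots,k-1,k-1$. As in Proposition 10, every rewiring starts with the same chain. So a rewiring into $S^\uparrow$ rewires the given expansion into $S$.

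*Only if.* Take an expansion of $R^\uparrow$ in $k$ colours. Suppose that a branch $z_0,z_1,\dots$ through the address $w$ has nodes $z_i,z_j,z_l$ of the same colour, with $i<j<l$ and $i<r$. Perform the exchange. All slots of $z_j$ have directions greater than $i+1$, so all addresses strictly under $z_j$ now belong to the second part of $R^\uparrow$. We obtain an expansion of $R^\uparrow$ with fewer nodes at address $w$. Repeat until there is no such branch.

Now let $z_r$ be a node at address $w$, with strict ancestors $z_0,\dots,z_{r-1}$. Each colour used by these $2k-2$ ancestors occurs at most twice on any branch through $z_r$.

If they use all $k$ colours, such a branch has at most $2k$ nodes. The subtree at $z_r$ then has only addresses of length at most $1$, and is already an expansion of $S$. Otherwise they use $k-1$ colours, twice each. The subtree then has a single colour, and can be rewired into $S$. Treating each $z_r$ in this way gives an expansion of $S^\uparrow$. ∎

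*Proof of Theorem 7.* Whether a given position belongs to a regular strategy can be decided by trying all pluggings. So the problem is in $\Pi^0_1$.

For hardness, take $P,Q$ from Lemma 17 and three new directions $b,c,e$. Let
$$Q'=\mathrm{Pref}(\{b,c\}^*eQ),$$
and let $P'$ be $Q'$ with the copy of $Q$ at address $bce$ replaced by $P$.

The tree $Q'$ is $h^\omega$ for the block $h$ with holes in directions $b,c$ and with $Q$ in direction $e$. So Lemma 16 gives $Q'\sqsubseteq_1P'$. If $P\sqsubseteq_1Q$, then also $P'\sqsubseteq_1Q'$.

Conversely, suppose $P'\sqsubseteq_1Q'$. To a family assembled in $P$, add three bricks with one slot each, of directions $b,c,e$. The enlarged family can be assembled in $P'$, hence in $Q'$. There, the bricks under the unique slot of direction $e$ are exactly the original ones, so these are assembled in $Q$. Thus $P\sqsubseteq_1Q$ iff $\mathrm{Pos}_1(P')=\mathrm{Pos}_1(Q')$.

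Finally, $P'$ and $Q'$ have the same words of length at most $1$. By Lemma 18, applied in both directions, the condition is equivalent to $\mathrm{Pos}_k(P'^{\uparrow})=\mathrm{Pos}_k(Q'^{\uparrow})$. These languages are effectively regular, over $N=|\Delta|+2k+1$ directions. ∎

## 6 Conclusion

Over a finite ground set, positions determine all innocent strategies of an arena exactly when the arena is small. The least number of colours needed on an arena is therefore either one or infinite.

Blondeau-Patissier and Clairambault propose comparing positions as a way to prove strategies equal. Our results show how far this extends to recursive programs. At small types it is sound with one colour. At large types, $k$ colours certify agreement up to depth $2k$, but no fixed finite number certifies equality. The resulting equivalence is moreover undecidable on regular trees.

We have not addressed the question of [2] about finite partial strategies on large arenas, as our counter-examples are infinite. Also, the proof of Theorem 7 uses partial strategies and a function symbol of large arity. We do not know whether undecidability persists for total regular strategies, or on $(o\to o\to o)\to o$.

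## References

1. H. Barendregt, W. Dekkers and R. Statman. *Lambda Calculus with Types*. Cambridge University Press, 2013. Section 3.4.
2. L. Blondeau-Patissier and P. Clairambault. Positional injectivity for innocent strategies. *FSCD 2021*, LIPIcs 195, article 17. arXiv:2105.02485.
3. P. Boudes. Thick subtrees, games and experiments. *TLCA 2009*.
4. D. de Carvalho. The relational model is injective for multiplicative exponential linear logic. *CSL 2016*. arXiv:1502.02404.
5. J. Esparza, P. Ganty, S. Kiefer and M. Luttenberger. Parikh's theorem: a simple and direct automaton construction. *Information Processing Letters* 111, 2011. arXiv:1006.3825.
6. J. M. E. Hyland and C.-H. L. Ong. On full abstraction for PCF: I, II, and III. *Information and Computation* 163, 2000.
7. Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
8. P.-A. Melliès. Asynchronous games 2: the true concurrency of innocence. *Theoretical Computer Science* 358, 2006.
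9. T. Tsukada and C.-H. L. Ong. Plays as resource terms via non-idempotent intersection types. *LICS 2016*, 237–246.
10. B. Westerbaan, B. Westerbaan, R. Kuyper, C. Tankink, R. Viehoff and H. Barendregt. Statman's hierarchy theorem. *Logical Methods in Computer Science* 13(4:19), 2017.
11. M. Xiao and Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.

## A Bounding the Depth: Proof from Section 4

*Proof of Lemma 14.* For $e\ge0$, let $g(e)$ be the largest among $e$ and the first $n$ callers in $\tau$ of each $j\in\{1,\dots,e\}$. If $j$ has fewer than $n$ callers, we take them all. The function $g$ is non-decreasing and depends only on $n$ and $\tau$.

Let $E'$ be a rewiring of $E$ into $\tau$. Suppose a tip is attached to a side slot of a spine node of depth $j\le e$. By (†), each strict ancestor of the tip whose depth calls $j$ is attached to the same slot. By (a) and (b), such an ancestor is a hub. There are fewer than $n$ hubs, so the depth of the tip is among the first $n$ callers of $j$. It is therefore at most $g(e)$.

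List the spine nodes as $u_1,\dots,u_n$, with depths $e_1\le\dots\le e_n$ in $E'$, and put $e_0=0$. We claim that
$$e_{i+1}\le g(e_i)+n\qquad(0\le i<n).$$

Let $x$ be a strict ancestor of $u_{i+1}$ of depth greater than $g(e_i)$. It is not a spine node, so it owns at least two slots. Choose a child of $x$ off the branch to $u_{i+1}$, and a leaf of the subtree at that child.

This leaf is either $v_n$ or a tip. If it is a tip, its depth exceeds $g(e_i)$, so it is attached to a side slot of a spine node deeper than $e_i$. That spine node is an ancestor of the tip and has depth at least $e_{i+1}$, so it lies in the chosen subtree. In both cases, the subtree contains a spine node other than $u_{i+1}$.

The subtrees chosen for different $x$ are disjoint. Hence there are at most $n-1$ such nodes $x$, which proves the claim.

Iterating the claim bounds $e_n$ in terms of $n$ and $\tau$ alone. Every leaf of $E'$ is $v_n$ or a tip, so $E'$ has depth at most $g(e_n)$. ∎
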